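# Brascamp–Lieb inequalities with power weights: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a Brascamp–Lieb form, weighted by a product of real powers of distances to affine subspaces, is bounded on a product of Lebesgue spaces. The linear maps and the subspaces are arbitrary, and all endpoints are included. The criterion also covers inhomogeneous weights and sums over lattices. It solves a problem of Brown and Ott and contains the power-weighted Young inequalities and the linear, multilinear and product Stein–Weiss inequalities as special cases. The same proof determines all Lorentz-space improvements of every Brascamp–Lieb inequality.

## 1. Introduction

Let $L_j:H\to H_j$, $1\le j\le m$, be linear surjections between Euclidean spaces. Let $P_k$ be finitely many affine maps from $H$ to Euclidean spaces, none identically zero, with linear parts $A_k$. For $\alpha_k\in\mathbb R$ put
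$$w(x)=\prod_k|P_k(x)|^{-\alpha_k}.$$
We ask when
$$\int_H\prod_{j=1}^m f_j(L_jx)\,w(x)\,dx\le C\prod_{j=1}^m\|f_j\|_{L^{p_j}(H_j)}\qquad\text{for all }f_j\ge0.\tag{1}$$

### Previous results

For $w=1$, Bennett, Carbery, Christ and Tao [1] gave the answer. For $m=0$ this is the power counting problem, which goes back to Weinberg [15]. With both functions and weights present, the known results concern particular configurations.

* **Three directions.** Stein and Weiss [14] treated fractional integrals, and Kerman [10] treated Young's inequality. Guo, Fan, Wu and Zhao [8] studied sharp conditions for both, with endpoints, in three settings: weights $|x|^s$, weights $\langle x\rangle^s=(1+|x|^2)^{s/2}$, and the lattice. Their paper is our starting point.
* **Special multilinear and product forms.** There are characterizations for correlation kernels [13], for product Stein–Weiss inequalities [12] and, very recently, for $k$-linear Stein–Weiss inequalities [16].
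* **Vectors in general position.** Brown, Lee and Ott [3] and Brown and Ott [4] treated inequality (2) below for vectors in general position, leaving boundary cases open. Removing the general position assumption is posed as a problem in [4].
* **Lorentz spaces.** For $w=1$, Christ [6] proved that $L^{p_j}$ can be replaced by $L^{p_j,r_j}$ if $\sum1/r_j\ge1$ and there is no proper nonzero critical subspace. Bez, Lee, Nakamura and Sawano [2] proved that $\sum1/r_j\ge1$ is necessary.

### New results

For linear subspaces of $H$ and points $z\in H$, define
$$\delta(W)=\dim W-\sum_j\frac{\dim L_jW}{p_j},\qquad J(W,W')=\{j:L_jW\ne L_jW'\},$$
$$a_\infty(V)=\sum_{k:\,A_kV\neq0}\alpha_k,\qquad a_z(V)=\delta(H)-\sum_{k:\,P_k\equiv0\text{ on }z+V}\alpha_k .$$

**Definition.** A real function $a$ on the subspaces of $H$ is *admissible* if the following two conditions hold.

**(A1)** $\delta(W)\le a(V)$ whenever $W\subset V$.

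**(A2)** If $W\subset V$, $W\subsetneq W'$, $\delta(W)=a(V)$ and $\delta(W')=a(V+W')$, then
$$\sum_{j\in J(W,W')}\frac1{p_j}\ge1.$$

**Theorem 1.** *Let $1\le p_j\le\infty$ and $\alpha_k\in\mathbb R$. Then (1) holds if and only if $a_\infty$ and all the functions $a_z$, $z\in H$, are admissible.*

Only finitely many dimensions and index sets can occur. The criterion is therefore a finite list of linear inequalities and implications in $(1/p_j,\alpha_k)$.

**Theorem 2.** *Let all $\alpha_k\ge0$, and let $1\le p_j<\infty$ and $p_j\le r_j\le\infty$. Then (1) holds with $L^{p_j,r_j}$ in place of $L^{p_j}$ if and only if the criterion of Theorem 1 holds with the conclusion of (A2) replaced by $\sum_{j\in J(W,W')}1/r_j\ge1$.*

*In particular, for $w=1$ the Lorentz inequality holds if and only if $\delta(W)\le0=\delta(H)$ for all $W$ and*
$$\sum_{j\in J(W,W')}\frac1{r_j}\ge1\quad\text{whenever }W\subsetneq W'\text{ and }\delta(W)=\delta(W')=0.$$

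Returning to Lebesgue spaces, a single condition governs the three settings of [8].

**Corollary 3.** *Let $1\le p_j\le\infty$, and let the $A_k$ be nonzero linear maps.*

*(a) For $w=\prod|A_kx|^{-\alpha_k}$, (1) holds if and only if $a_\infty$ is admissible and $\sum\alpha_k=\delta(H)$.*

*(b) For $w=\prod\langle A_kx\rangle^{-\alpha_k}$, (1) holds if and only if $a_\infty$ is admissible and $\delta(W)\le\delta(H)$ for all $W$.*

*(c) Let $w$ be as in (b), let $H=\mathbb R^n$, and let the $L_j$ be integer matrices. Then*
$$\sum_{x\in\mathbb Z^n}w(x)\prod_jf_j(L_jx)\le C\prod_j\|f_j\|_{\ell^{p_j}}$$
*holds if and only if $a_\infty$ is admissible.*

Next we solve the problem of Brown and Ott. Let $v_1,\dots,v_m$ be nonzero vectors spanning $\mathbb R^n$. For $x\in(\mathbb R^d)^n$ put $L_jx=\sum_iv_j^ix_i\in\mathbb R^d$, and consider
$$\int_{(\mathbb R^d)^n}\prod_jf_j(L_jx)\,dx\le C\prod_j\big\||\cdot|^{\alpha_j}f_j\big\|_{L^{p_j}(\mathbb R^d)}.\tag{2}$$
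Call $G\subset\{1,\dots,m\}$ *closed* if it contains every $j$ with $v_j\in\operatorname{span}\{v_i:i\in G\}$. For closed sets $F\subset G$ put
$$\Delta(F,G)=\dim\operatorname{span}\{v_j:j\in G\}-\sum_{j\in G}\frac1{p_j}-\sum_{j\in F}\frac{\alpha_j}d .$$

**Corollary 4.** *For $1\le p_j\le\infty$ and $\alpha_j\in\mathbb R$, (2) holds if and only if:*

* **(B0)** $\sum_j(1/p_j+\alpha_j/d)=n$;
* **(B1)** $\Delta(F,G)\ge0$ *for all closed $F\subset G$;*
* **(B2)** $\sum_{j\in G\setminus G'}1/p_j\ge1$ *whenever $F\subset G$ and $G'\subsetneq G$ are closed and $\Delta(F,G)=\Delta(F\cap G',G')=0$.*

The $k$-linear Stein–Weiss forms correspond to the standard basis vectors and their differences, with $p_j=\infty$ for the differences. Section 6 shows that the conditions of [4] do not suffice without general position. It also settles the boundary cases of [3] and corrects one endpoint in [8].

### Method

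The one substantial result we quote is the localized Brascamp–Lieb theorem of [1]. We borrow three ideas: factoring through critical subspaces [1, 5], sector decomposition [9, 15], and perturbing exponents to obtain Lorentz estimates [6, 7].

The main point is the choice, in each sector, of a chain of subspaces maximizing $\delta$. Along this chain the endpoint problem with many scales splits into problems with one free scale. In each of these, either (A2) lets us sum over that scale, or the scale is essentially constant on each fibre.

## 2. Preliminaries

Write $\theta_j=1/p_j$. A factor with $p_j=\infty$ can be replaced by $1$ and does not affect the criterion, so in Sections 2–5 we assume $p_j<\infty$. We prove Theorems 1 and 2 together. For Theorem 1 we set $r_j=p_j$, and in these sections (A2) always has the conclusion $\sum_{J(W,W')}1/r_j\ge1$.

Functions are nonnegative and Borel. The zero space carries a unit point mass. We use the equivalent Lorentz quasinorm
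$$\|f\|_{p,r}=\big\|\big(2^l|\{f>2^l\}|^{1/p}\big)_{l\in\mathbb Z}\big\|_{\ell^r}.$$

A *datum* on a space $Q$ is a family of surjections $L_j:Q\to Q_j$ with exponents $\theta_j\in(0,1]$. It defines a function $\delta$ as above. For $W\subset W'$, the maps $W'/W\to L_jW'/L_jW$ form a datum on $W'/W$. Its $\delta$-function is $U/W\mapsto\delta(U)-\delta(W)$.

Put
$$\gamma(V)=\max_{W\subset V}\delta(W),$$
and call a subspace attaining the maximum a *maximizer in $V$*. Since $L_j(U\cap U')\subset L_jU\cap L_jU'$, we have
$$\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U').$$
Suppose $V\subset V'$, $U$ is a maximizer in $V$, and $U'$ is a maximizer in $V'$. Then $\delta(U\cap U')\le\delta(U)$, so $U+U'$ is a maximizer in $V'$. Hence every $V$ has a largest maximizer $M(V)$, and
$$V\subset V'\ \Longrightarrow\ M(V)\subset M(V').$$

**Theorem A** ([1, Theorem 2.3]). *Given a datum on $Q$ and a linear form $\lambda$, possibly zero, suppose that $\gamma(\ker\lambda)=0$ and $\gamma(Q)=\delta(Q)$. Then for every interval $I$ of finite positive length,*
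$$\int_{\{\lambda\in I\}}\prod_jf_j\circ L_j\lesssim|I|^{\delta(Q)}\prod_j\|f_j\|_{p_j}.$$

The cited theorem is the case $I=[-1,1]$. The general case follows by translation and dilation. Factors with $Q_j=0$ are constants, and if there are no other factors the statement is trivial. For $\lambda=0$ this is the usual Brascamp–Lieb inequality.

We will perturb the exponents, so we record one observation. For positive exponents, the hypothesis $\gamma(Q)=\delta(Q)$ itself forces $\theta_j\le1$ whenever $Q_j\ne0$, because
$$0\le\delta(Q)-\delta(\ker L_j)\le(1-\theta_j)\dim Q_j.$$

## 3. Necessity

Assume the inequality. Fix $a=a_\infty$ or $a=a_z$, and subspaces $W\subset V$ and $W\subset W'$. Put $V'=V+W'$.

Choose $v'\in W'$ such that $A_kv'\ne0$ whenever $A_kW'\ne0$, and such that $v'\notin W$ if $W'\ne W$. Let $K$ be large and $\eta>0$ small. For scales $R\ge Ks$ and $s\ge K\rho$, consider
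$$E=z+Rv+sv'+\rho v''+\eta\,(RB_W+sB_{W'}+\rho B_H),$$
where $B_U$ is the unit ball of $U$. The remaining choices are as follows.

* If $a=a_\infty$, take $z=0$ and $\rho=1$. Choose $v\in V$ with $A_kv\neq0$ whenever $A_kV\ne0$, and $v''\in H$ with all $P_k(v'')\ne0$. On $E$, $|P_k|$ is comparable to $R$ if $A_kV\ne0$, to $s$ if $A_kV=0\neq A_kV'$, and to $\rho$ otherwise.
* If $a=a_z$, take $R=1$. Choose $v\in V$ with $P_k(z+v)\ne0$ unless $P_k\equiv0$ on $z+V$, and $v''\in H$ with $A_kv''\ne0$ whenever $A_k\ne0$. On $E$, $|P_k|$ is comparable to $R$ if $P_k\not\equiv0$ on $z+V$, to $\rho$ if $P_k\equiv0$ on $z+V'$, and to $s$ otherwise.

In both cases
$$w\sim R^{-a(V)}s^{a(V)-a(V')}\rho^{a(V')-\delta(H)}\quad\text{on }E.$$
Also $|E|\sim R^{\dim W}s^{\dim W'-\dim W}\rho^{\dim H-\dim W'}$. The same formula holds for $|L_jE|$ with the images of the three subspaces. Therefore
$$\frac{\int_Ew}{\prod_j|L_jE|^{\theta_j}}\sim\Big(\frac Rs\Big)^{\delta(W)-a(V)}\Big(\frac s\rho\Big)^{\delta(W')-a(V')}.\tag{3}$$
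Taking $f_j=1_{L_jE}$ and letting $R/s\to\infty$ with $s/\rho$ fixed proves (A1).

Now assume the hypotheses of (A2), so that (3) is comparable to $1$. Take $R/\rho=K^{D+1}$, and let $E_i$ be the set with $s=K^i\rho$, for $1\le i\le D$. On $E_i$ we have $\operatorname{dist}(x-z-Rv,W)\sim K^i\rho$, with constants independent of $K$. So the $E_i$ are disjoint if $K$ is large. Put
$$f_j=\max_{1\le i\le D}|L_jE_i|^{-\theta_j}1_{L_jE_i}.$$
By (3), the left side of (1) is $\gtrsim D$.

If $j\in J(W,W')$, the measures $|L_jE_i|$ grow geometrically. The sequence $2^l|\{f_j>2^l\}|^{\theta_j}$ is then bounded, and it decays geometrically outside an interval of length $O(D)$. Thus $\|f_j\|_{p_j,r_j}\lesssim D^{1/r_j}$.

If $j\notin J(W,W')$, all the sets $L_jE_i$ lie in
$$L_j(z+Rv)+C(RB_{L_jW}+\rho B_{H_j}),$$
and each has measure comparable to that of this set. Thus $\|f_j\|_{p_j,r_j}\lesssim1$.

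Letting $D\to\infty$ proves (A2). ∎

## 4. Four lemmas

For linear forms $\lambda_1,\dots,\lambda_h$ on $Q$, put $U_i=\bigcap_{l>i}\ker\lambda_l$, so that $U_0\subset\dots\subset U_h=Q$. A *box of size* $t\in\mathbb Z^h$ is a set $\{y:\lambda_i(y)\in I_i\text{ for all }i\}$, where $I_i$ is any interval of length $2^{t_i+1}$.

**Lemma 5.** *If $\gamma(U_0)=0$ and $\gamma(Q)=\delta(Q)$, then every box $B$ of size $t$ satisfies*
$$\int_B\prod_jf_j\circ L_j\lesssim2^{\sum_i(\gamma(U_i)-\gamma(U_{i-1}))t_i}\prod_j\|f_j\|_{p_j}.$$

*Proof.* Put $M_i=M(U_i)$, so $M_0\subset\dots\subset M_h=Q$. Integrate successively over $M_0$, $M_1/M_0$, …, $M_h/M_{h-1}$. On $M_0$ all the forms vanish, and Theorem A applies with $\lambda=0$.

At stage $i\ge1$, the forms $\lambda_l$ with $l>i$ are constant on each fibre. The form $\lambda_i$ is well defined on $M_i/M_{i-1}$, and its kernel there lies in $U_{i-1}/M_{i-1}$. Since $M_{i-1}$ and $M_i$ are maximizers in $U_{i-1}$ and $U_i$, Theorem A applies on each fibre. It gives the factor $C2^{(\gamma(U_i)-\gamma(U_{i-1}))t_i}$.

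Each stage replaces the $j$th function by its $L^{p_j}$ norms along the image fibres. By Tonelli's theorem this preserves its full $L^{p_j}$ norm. ∎

Let $f^*$ denote the decreasing rearrangement. Given $p$, $\varepsilon>0$ and a function $f$ on a space of dimension $n>0$, define
$$\mathcal E_sf=\sup_{k\in\mathbb Z}2^{-\varepsilon|k-ns|}\,2^{k/p}f^*(2^k),\qquad s\in\mathbb Z.$$
If $n=0$, put $\mathcal E_sf=f(0)$. For $f_j$ we use $p=p_j$. The quantity $\mathcal E_sf$ is translation invariant and is at most $\|f\|_p$.

**Lemma 6.** *(a) Let $h\geq1$, and let $\beta_0=0,\beta_1,\dots,\beta_{h-1},\beta_h=\delta(Q)$ be real numbers. Suppose that*

* *$\delta(U)<0$ for $0\ne U\subset U_0$;*
* *$\gamma(U_i)<\beta_i$ for $0<i<h$;*
* *$\delta(U)<\delta(Q)$ for $U\ne Q$.*

*Then there is $\varepsilon>0$ such that, for fixed $C_0$, every box $B$ of size $t$ with $t_{i+1}\le t_i+C_0$ for all $i<h$ satisfies*
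$$2^{-\sum_i(\beta_i-\beta_{i-1})t_i}\int_B\prod_jf_j\circ L_j\lesssim2^{-\varepsilon\sum_{i<h}|t_i-t_{i+1}|}\prod_j\mathcal E_{t_h}f_j.$$

*(b) Suppose $Q\ne0$, $\delta(Q)=0$, and $\delta(U)<0$ for $0\ne U\ne Q$. Then for some $\varepsilon>0$,*
$$\int_Q\prod_jf_j\circ L_j\lesssim\sum_{s\in\mathbb Z}\prod_j\mathcal E_sf_j.$$

*Proof.* Discard the constant factors, so that $n_j=\dim Q_j>0$ for all $j$. By monotone convergence we may assume that each $f_j$ is bounded and has bounded support. Put $E_{j,k}=\{f_j^*(2^{k+1})<f_j\le f_j^*(2^k)\}$. Then
$$f_j\le\sum_kf_j^*(2^k)1_{E_{j,k}}\ \text{ a.e.},\qquad|E_{j,k}|\le2^{k+1}.\tag{4}$$

Let $\delta^\eta$ and $\gamma^\eta$ correspond to the exponents $\theta_j+\eta_j$. Only finitely many dimension vectors occur. So there is $\varepsilon_0>0$ such that, for $|\eta_j|\le\varepsilon_0$, the exponents stay positive and all the strict inequalities in the hypotheses persist with a uniform margin.

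(a) For such $\eta$ we have
$$\gamma^\eta(U_0)=0,\qquad\gamma^\eta(Q)=\delta^\eta(Q)=\beta_h-\sum_j\eta_jn_j.$$
Put $g_i=\gamma^\eta(U_i)-\beta_i$. Then $g_0=0$, and $g_i\le-c<0$ for $0<i<h$. Summation by parts gives
$$\sum_i(g_i-g_{i-1})t_i=\sum_{0<i<h}g_i(t_i-t_{i+1})+g_ht_h\le-c\sum_{i<h}|t_i-t_{i+1}|-t_h\sum_j\eta_jn_j+O(1).$$
Apply Lemma 5 with the perturbed exponents. For the functions $1_{E_{j,k_j}}$, the left side of (a) is at most a constant times
$$2^{-c\sum_{i<h}|t_i-t_{i+1}|}\prod_j2^{\theta_jk_j+\eta_j(k_j-n_jt_h)}.$$
Choose $\eta_j=-\varepsilon_0\operatorname{sgn}(k_j-n_jt_h)$. Only finitely many $\eta$ are used, so the constants are uniform. Summing over $(k_j)$ with (4) proves (a) with $\varepsilon=\min(c,\varepsilon_0/2)$.

(b) Put $\mathbf n=(n_j)$, a nonzero vector. If $\eta\perp\mathbf n$, then $\delta^\eta(Q)=0$, so Theorem A applies with $\lambda=0$. Use $\eta=0$, and $\eta=\pm\varepsilon_0$ times each vector of an orthonormal basis of $\mathbf n^\perp$. With $\mathbf k=(k_j)$, the best of these bounds gives
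$$\int_Q\prod_j1_{E_{j,k_j}}\circ L_j\lesssim2^{-c\operatorname{dist}(\mathbf k,\mathbb R\mathbf n)}\prod_j2^{\theta_jk_j}\lesssim\sum_{s\in\mathbb Z}\prod_j2^{\theta_jk_j-2\varepsilon|k_j-n_js|}$$
for some $c,\varepsilon>0$. Summing with (4) proves (b). ∎

The next lemma is a form of a known embedding for iterated rearrangements (see [11]).

**Lemma 7.** *Let $p\le r\le\infty$, let $F$ be a function on $X\times Y$ with $\dim X=n>0$, and put $G_s(y)=\mathcal E_s(F(\cdot,y))$. Then*
$$\big\|(\|G_s\|_{p,r})_{s\in\mathbb Z}\big\|_{\ell^r}\lesssim\|F\|_{p,r}.$$

*Proof.* Let $g_k(y)=F(\cdot,y)^*(2^k)$. Then $g_k(y)>2^l$ exactly when $|\{x:F(x,y)>2^l\}|>2^k$. Hence
$$\sum_k2^k|\{g_k>2^l\}|\le2|\{F>2^l\}|.$$
Multiply by $2^{lp}$ and use $\ell^1\subset\ell^{r/p}$ in the index $k$. This gives
$$\big\|(2^k\|g_k\|_{p,r}^p)_k\big\|_{\ell^{r/p}}\le2\|F\|_{p,r}^p.$$
A superlevel set of a supremum is the union of the superlevel sets. So the triangle inequality in $\ell^{r/p}$ yields
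$$\|G_s\|_{p,r}^p\lesssim\sum_k2^{-\varepsilon p|k-ns|}\,2^k\|g_k\|^p_{p,r}.$$
Young's inequality in $\ell^{r/p}(\mathbb Z)$ finishes the proof. ∎

Let $W\subset H$, and let $u\ge0$ be invariant under translation by $W$. Call $(W,u)$ *good* if
$$\int_{H/W}u\prod_jf_j\circ L_j\lesssim\prod_j\|f_j\|_{L^{p_j,r_j}(H_j/L_jW)}$$
for all $f_j$. The pair $(H,1)$ is trivially good. Our goal is to show that $(0,w)$ is good.

**Lemma 8.** *Let $W\subset W'$, let $(W',u')$ be good, and let $u$ be $W$-invariant. For functions $f_j$ on $L_jW'/L_jW$, put*
$$\Lambda_x(f)=\int_{W'/W}u(x+y)\prod_jf_j(L_jy)\,dy.$$
*Then $(W,uu')$ is good if one of the following holds, uniformly in $x\in H$ and $f$:*

1. *$\Lambda_x(f)\lesssim\sum_s\mu_s\prod_j\mathcal E_sf_j$ for a fixed summable sequence $\mu_s\ge0$;*
2. *$\Lambda_x(f)\lesssim\sum_s\prod_j\mathcal E_sf_j$, and $\sum_{j\in J(W,W')}1/r_j\ge1$;*
3. *$\Lambda_x(f)\lesssim\prod_j\|f_j\|_{p_j}$, and $r_j=p_j$ for all $j$.*

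*Proof.* Let $F_j$ be a function on $H_j/L_jW$. Apply $\mathcal E_s$ to its restriction to each coset of $L_jW'/L_jW$. This defines a function $G_{j,s}$ on $H_j/L_jW'$.

In cases 1 and 2 (with $\mu_s=1$ in case 2), integrate first over $W'/W$ and then use that $(W',u')$ is good:
$$\int_{H/W}uu'\prod_jF_j\circ L_j\lesssim\sum_s\mu_s\int_{H/W'}u'\prod_jG_{j,s}\circ L_j\lesssim\sum_s\mu_s\prod_j\|G_{j,s}\|_{p_j,r_j}.$$
For $j\notin J(W,W')$ we have $G_{j,s}=F_j$. For $j\in J(W,W')$, Lemma 7 bounds the $\ell^{r_j}$ norm of $(\|G_{j,s}\|_{p_j,r_j})_s$ by $C\|F_j\|_{p_j,r_j}$. Case 1 follows at once. Case 2 follows from Hölder's inequality and the nesting of the $\ell^r$ spaces.

In case 3, use the $L^{p_j}$ norms along the cosets in place of $G_{j,s}$, and apply Tonelli's theorem. ∎

## 5. Sufficiency

Assume that $a_\infty$ and all $a_z$ are admissible.

### Step 1. Sectors

Let $\nu=\dim H+1$. Let $\mathcal L$ be the finite set of affine functions consisting of $1$, the coordinate functions, and the nonzero components of the $P_k$.

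Fix a point $x$ at which no member of $\mathcal L$ vanishes. Choose $\ell_\nu,\ell_{\nu-1},\dots,\ell_1\in\mathcal L$ in this order, each minimizing $|\ell(x)|$ among the members outside the span of those already chosen. They form a basis of the affine functions, and $|\ell_1(x)|\ge\dots\ge|\ell_\nu(x)|$.

Put $\mathcal F_i=\operatorname{span}(\ell_i,\dots,\ell_\nu)$ and $\mathcal F_{\nu+1}=0$. If $\ell\in\mathcal L$ lies in $\mathcal F_i\setminus\mathcal F_{i+1}$, then
$$|\ell_i(x)|\le|\ell(x)|\le C|\ell_i(x)|.$$
The first inequality holds by the choice of $\ell_i$, and the second by expanding $\ell$ in the basis.

Define $\kappa$ by $1\in\mathcal F_\kappa\setminus\mathcal F_{\kappa+1}$. Then $|\ell_\kappa(x)|\sim1$, and replacing $\ell_\kappa$ by $1$ changes none of the $\mathcal F_i$. Let $i(k)$ be the largest $i$ such that all components of $P_k$ lie in $\mathcal F_i$.

Thus, up to a null set, $H$ is covered by finitely many sets $S$ of the following kind. Each comes with an ordered basis $\ell_1,\dots,\ell_\nu$ in which $\ell_\kappa=1$, and on $S$
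$$\ell_i\ne0,\qquad|\ell_{i+1}|\le C|\ell_i|,\qquad C^{-1}|\ell_{i(k)}|\le|P_k|\le C|\ell_{i(k)}|.\tag{5}$$
It suffices to show that $(0,w1_S)$ is good for each such $S$.

### Step 2. Blocks

Let $\lambda_i$ be the linear part of $\ell_i$, and let $z$ be the common zero of the $\ell_i$ with $i\ne\kappa$. Put $V_i=\bigcap_{l>i}\ker\lambda_l$, so that $V_0=0$ and $V_\nu=H$.

For $i<\kappa$, the space $\mathcal F_{i+1}$ consists of the affine functions whose linear part vanishes on $V_i$. For $i\ge\kappa$, it consists of those that vanish on $z+V_i$. Hence
$$i(k)>i\iff\begin{cases}A_kV_i=0,&i<\kappa,\\ P_k\equiv0\text{ on }z+V_i,&i\ge\kappa.\end{cases}\tag{6}$$

Set $e_i=a_\infty(V_i)$ for $i<\kappa$, and $e_i=a_z(V_i)$ for $i\ge\kappa$. Then $e_0=0$ and $e_\nu=\delta(H)$. By (6), $e_i-e_{i-1}=\sum_{i(k)=i}\alpha_k$ for $i\ne\kappa$. Since $\ell_\kappa=1$, we obtain
$$w\sim\prod_{i=1}^\nu|\ell_i|^{e_{i-1}-e_i}\quad\text{on }S.$$

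By (A1), $\gamma(V_i)\le e_i$. Call $i$ *tight* if equality holds, and write $M_i=M(V_i)$. The indices $0$ and $\nu$ are tight, with $M_0=0$ and $M_\nu=H$.

For consecutive tight indices $b<c$, define
$$u_{b,c}=\prod_{b<i\le c}|\ell_i|^{e_{i-1}-e_i}$$
on the set defined by those conditions in (5) whose $\ell$-indices all lie in $(b,c]$. Put $u_{b,c}=0$ elsewhere. All the affine functions involved belong to $\mathcal F_{b+1}$, so $u_{b,c}$ is $V_b$-invariant. Moreover $w1_S\lesssim\prod u_{b,c}$, where the product runs over all consecutive tight pairs.

Starting from $(M_\nu,1)=(H,1)$ and descending, it remains to prove the following.

**Claim.** *If $(M_c,u')$ is good, then $(M_b,u_{b,c}u')$ is good.*

Write $u=u_{b,c}$. Let $N$ be minimal among the maximizers in $V_c$ that contain $M_b$. Such maximizers exist, because $M_c$ is one.

### Step 3. From $M_c$ to $N$

Join $N$ to $M_c$ by a chain of maximizers in $V_c$ that cannot be refined. Let $W\subsetneq W'$ be consecutive members. Every subspace strictly between them has smaller $\delta$, so Lemma 6(b) applies to $W'/W$.

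Since $c$ is tight, $\delta(W)=\delta(W')=e_c$. Condition (A2) with $V=V_c$ therefore gives $\sum_{J(W,W')}1/r_j\ge1$. Applying Lemma 8(2), with weight $1$, down the chain shows that $(N,u')$ is good.

### Step 4. From $N$ to $M_b$

Consider $Q=N/M_b$ with the forms $\lambda_{b+1},\dots,\lambda_c$. The associated flag is $(N\cap V_i)/M_b$ for $b\le i\le c$. Take $\beta_{i-b}=e_i-e_b$. The three hypotheses of Lemma 6(a) hold, respectively, because

* $M_b$ is the largest maximizer in $V_b$;
* no index strictly between $b$ and $c$ is tight;
* $N$ is minimal.

For $x\in H$, let $T(x)$ be the set of values taken by $t=(\lceil\log_2|\ell_i|\rceil)_{b<i\le c}$ at points of $x+N$ where $u\ne0$. Each $t\in T(x)$ satisfies $t_{i+1}\le t_i+C_0$. The corresponding part of the fibre lies in a box of size $t$. So in the notation of Lemma 8, with $W=M_b$ and $W'=N$, Lemma 6(a) gives
$$\Lambda_x(f)\lesssim\sum_{t\in T(x)}2^{-\varepsilon\sum_{b<i<c}|t_i-t_{i+1}|}\prod_j\mathcal E_{t_c}f_j.\tag{7}$$

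**Case 1: $b<\kappa\le c$.** Here $t_\kappa=0$, so $|t_c|\le\sum_{b<i<c}|t_i-t_{i+1}|$. Thus (7) is
$$\lesssim\sum_s2^{-\varepsilon|s|/2}\prod_j\mathcal E_sf_j,$$
and Lemma 8(1) applies.

In the remaining cases $\kappa\notin(b,c]$. Then $e_i=a(V_i)$ for all $b\le i\le c$, where $a=a_\infty$ if $c<\kappa$ and $a=a_z$ if $b\ge\kappa$. By (A1),
$$a(V_b+N)\ge\delta(N)=e_c.$$

**Case 2: $N=M_b$.** Then $e_c=e_b$, and $e_i>\gamma(V_i)\ge e_b$ for $b<i<c$. Where $u\ne0$ we have
$$u=\prod_{b<i<c}\big(|\ell_{i+1}|/|\ell_i|\big)^{e_i-e_b}\lesssim1.$$
The Claim follows from Step 3.

**Case 3: $N\ne M_b$ and $a(V_b+N)=e_c$.** Condition (A2), with $W=M_b$, $V=V_b$ and $W'=N$, gives $\sum_{J(M_b,N)}1/r_j\ge1$. Summing (7) over the differences $t_i-t_{i+1}$ gives $\Lambda_x(f)\lesssim\sum_s\prod_j\mathcal E_sf_j$. So Lemma 8(2) applies.

**Case 4: $a(V_b+N)>e_c=a(V_c)$.** If all $\alpha_k\ge0$, then $a$ is monotone, and this case cannot occur because $V_b+N\subset V_c$. So we are in the setting of Theorem 1, and $r_j=p_j$ for all $j$.

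Some index $k$ is counted differently in $a(V_b+N)$ and $a(V_c)$. If $a=a_\infty$, then $A_k$ vanishes on $V_b+N$ but not on $V_c$. If $a=a_z$, then $P_k$ vanishes identically on $z+V_b+N$ but not on $z+V_c$. In both cases $A_kN=0$, and $b<i(k)\le c$ by (6).

Thus $|P_k|$ is constant on $x+N$. By the last condition in (5), the coordinate $t_{i(k)}$ takes only $O(1)$ values on $T(x)$, uniformly in $x$. Summing (7) over the differences and using $\mathcal E_sf_j\le\|f_j\|_{p_j}$ gives $\Lambda_x(f)\lesssim\prod_j\|f_j\|_{p_j}$. So Lemma 8(3) applies.

This proves the Claim, and with it Theorems 1 and 2. ∎

## 6. Consequences

We first note a situation in which the conclusion of (A2) is automatic:
$$W\subsetneq W'\subset V',\quad\delta(W)=\gamma(V')\quad\Longrightarrow\quad\sum_{j\in J(W,W')}\theta_j\ge1.\tag{8}$$
Indeed, for $v\in W'\setminus W$,
$$0\ge\delta(W+\mathbb Rv)-\delta(W)=1-\sum_{j:\,L_jv\notin L_jW}\theta_j.$$

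### Proof of Corollary 3

(a) Apply (A1) to $a_\infty$ with $W=V=H$, and to $a_z$ with $z=0$ and $W=V=0$. Together these force $\sum\alpha_k=\delta(H)$. Given this equality, $a_z(V)=a_\infty(V+\mathbb Rz)$. So admissibility of $a_\infty$ implies admissibility of every $a_z$.

(b) Take $P_k(x)=(A_kx,1)$. Then $a_z\equiv\delta(H)$. For this function, (A1) says that $\delta(W)\le\delta(H)$ for all $W$, and (A2) then follows from (8).

(c) Put
$$\tilde H=H\oplus\bigoplus_jH_j,\qquad\tilde L_j(x,y)=L_jx+y_j,\qquad\tilde w(x,y)=w(x)\prod_j\langle y_j\rangle^{-D},$$
with $D>\dim\tilde H+\sum|\alpha_k|$. Writing $\phi_j=\langle\cdot\rangle^{-D}\in L^1(H_j)$, inequality (1) for these data reads
$$\int_Hw(x)\prod_j(F_j*\phi_j)(L_jx)\,dx\lesssim\prod_j\|F_j\|_{p_j}.\tag{9}$$

The functions $w$ and $F_j*\phi_j$ change by bounded factors over bounded distances. So the left side of (9) is comparable to the corresponding lattice sum, and the restriction of $F_j*\phi_j$ to the lattice has $\ell^{p_j}$ norm $\lesssim\|F_j\|_{p_j}$. Hence the lattice inequality implies (9). For the converse, let $F_j$ be the extension of $f_j$ that is constant on unit cubes. It has the same norm as $f_j$, and $F_j*\phi_j\gtrsim f_j$ on the lattice.

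Now apply (b) to (9). The map $(\tilde L_j)_j$ is onto $\bigoplus H_j$, so $\operatorname{codim}U\ge\sum_j\operatorname{codim}\tilde L_jU$ for every $U\subset\tilde H$. Since $\theta_j\le1$, this gives $\tilde\delta(U)\le\tilde\delta(\tilde H)$.

Finally, $\tilde a_\infty(V)>\dim\tilde H$ unless $V\subset H$. So admissibility of $\tilde a_\infty$ concerns only subspaces of $H$, where $\tilde a_\infty=a_\infty$ and $\tilde\delta=\delta$. ∎

### Proof of Corollary 4

Apply Corollary 3(a) with $A_j=L_j$, and write $a=a_\infty$. The scaling condition is (B0).

For closed $G$ put $K_G=\bigcap_{j\in G}\ker L_j$. Under (B0), for closed $F\subset G$ and $G'\subset G$,
$$a(K_F)-\delta(K_G)=d\,\Delta(F,G),\qquad a(K_F+K_{G'})=a(K_{F\cap G'}),\qquad J(K_G,K_{G'})=G\setminus G'.$$
So (B1) and (B2) are exactly (A1) and (A2) for the subspaces $K_G$. We must show that testing these subspaces suffices.

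For any $V$, let $\overline V=K_F$ with $F=\{j:L_jV=0\}$. Then $V\subset\overline V$ and $a(\overline V)=a(V)$. The group $GL_d$ acts diagonally on $H=(\mathbb R^d)^n$, with $L_jg=gL_j$. It preserves $\delta$ and every $K_F$. If $W$ is invariant, each $L_jW$ is $0$ or $\mathbb R^d$, so $W$ and $\overline W$ have the same images. An invariant maximizer $W$ in $K_F$ therefore equals $\overline W$, and so has the form $K_G$.

In particular $M(\overline V)$ has this form. Hence (B1) implies (A1).

Now let $W,V,W'$ be as in (A2), and put $V'=\overline{V+W'}$. By (A1), $W$ and $W'$ are maximizers in $\overline V$ and $V'$ respectively. So are the invariant subspaces
$$\hat W=\sum_{g\in GL_d}gW,\qquad\hat W'=\sum_{g\in GL_d}gW'.$$
If $\hat W=\hat W'$, then $\delta(W)=\gamma(V')$, and (8) gives the conclusion of (A2).

Otherwise, $V+W'\subset\overline V+\hat W'\subset V'$ gives $a(\overline V+\hat W')=a(V')$, so (B2) applies to $\hat W,\overline V,\hat W'$. Since $J(\hat W,\hat W')\subset J(W,W')$, (A2) follows. ∎

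### The conditions of Brown and Ott need general position

Let $E=\{1,\dots,m\}$. For $1<p_j<\infty$, the sufficient conditions in [4] are (B0), $\sum1/p_j\ge1$, $\Delta(F,E)\ge0$ for closed $F$, and $\Delta(G,G)>0$ for closed $G\ne\emptyset,E$.

Take $d=1$ and $n=3$. Choose three pairwise independent vectors in a plane, with $(1/p_j,\alpha_j)=(3/4,-1/8)$. Add nine generically chosen vectors with $(1/p_j,\alpha_j)=(1/40,1/10)$. All the conditions just listed hold. But the index set $G$ of the three coplanar vectors has
$$\Delta(\emptyset,G)=2-\tfrac94<0,$$
so (2) fails.

### The planar case

**Corollary 9.** *Let $m\ge3$, let $v_1,\dots,v_m\in\mathbb R^2$ be pairwise independent, and suppose that not all $\alpha_j$ vanish. Put $\sigma_j=\alpha_j/d$, $\Sigma=\sum\sigma_j$ and $\Theta=\sum1/p_j$. For $1\le p_j\le\infty$, (2) holds if and only if*
$$\Theta+\Sigma=2,\qquad\Theta\ge1,\qquad\frac1{p_l}+\sigma_l<1\quad\text{and}\quad\sigma_l\le\Sigma\quad\text{for all }l,$$
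*where the last inequality must be strict for all $l$ if some $p_j=1$.*

*Proof.* The closed sets are $\emptyset$, the singletons and $E$. Under (B0), condition (B1) says that $\theta_l+\sigma_l\le1$ and $\sigma_l\le\Sigma$ for all $l$, and that $\Sigma\ge0$. Since the $\sigma_l$ do not all vanish, the inequalities $\sigma_l\le\Sigma$ already force $\Sigma>0$, that is, $\Theta<2$. The nontrivial instances of (B2) are these:

* $\Theta\ge1$;
* if $\theta_l+\sigma_l=1$, then $\theta_l\ge1$ and $\Theta-\theta_l\ge1$;
* if $\theta_j=1$ and $\sigma_l=\Sigma$ for some $l\ne j$, then $\Theta-\theta_j\ge1$.

The last two conclusions contradict $\Theta<2$, so their hypotheses must fail. Finally, if $\theta_j=1$ and $\theta_j+\sigma_j<1$, then $\sigma_j<0<\Sigma$ automatically. ∎

This settles the boundary cases of the Lebesgue-space problem in [3]. For $m=3$ it characterizes the weighted Young inequality
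$$\big\||x|^s(f*g)\big\|_q\lesssim\big\||x|^{s_1}f\big\|_{q_1}\big\||x|^{s_2}g\big\|_{q_2}.$$

It also shows that the endpoint restriction in condition $(\mathcal A_4)$ of the arXiv version of [8], imposed there when $s=s_1$ or $s=s_2$, is needed when $s_1+s_2=0$ as well. For example, on $\mathbb R$ the indices
$$(q_1,s_1)=(1,-\tfrac18),\qquad(q_2,s_2)=(4,\tfrac18),\qquad(q,s)=(2,-\tfrac14)$$
satisfy $(\mathcal A_4)$. Let $f$ concentrate at $1$, and let $g$ range over functions supported near $-1$. The inequality would then force $|x|^{-1/4}\in L^4_{\rm loc}$, which is false.
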